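\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\cO{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Syzygies of rational homogeneous varieties]{Syzygies of rational homogeneous varieties via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, on any rational homogeneous variety, the product of the $p$-th power of an ample line bundle with a nef line bundle satisfies Property $(N_p)$. This contains the theorems of Manivel in type $A$ and of Jiang in types $B$, $C$, $D$ and $G_2$. The proof is the same in all types. It rests on the Borel--Weil--Bott theorem for nef line bundles and on the eigenvalues of the Casimir operator.
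\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the minimal free resolution of a rational homogeneous variety in a projective embedding. The ground field is algebraically closed of characteristic $0$.

For a globally generated line bundle $L$ on a smooth projective variety $X$, view $\bigoplus_{h\geq 0}H^0(X,L^{\otimes h})$ as a graded module over $\Sym H^0(X,L)$. Following Green and Lazarsfeld, $L$ has Property $(N_p)$ if this module is generated by $1$ and its $i$-th syzygies are generated in degree $i+1$ for $1\leq i\leq p$. The property is detected by the kernel bundle $M_L$, which is defined by the exact sequence
\begin{equation}\label{kernel}
0\to M_L\to H^0(X,L)\otimes\cO_X\to L\to 0.
\end{equation}
Namely, a very ample $L$ satisfies $(N_p)$ provided that
\begin{equation}\label{criterion}
H^1(X,\wedge^iM_L\otimes L^{\otimes h})=0\quad\text{for all $0\leq i\leq p+1$ and $h\geq 1$}
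\end{equation}
(see \cite[Lemma 1.10]{GL} or \cite[Proposition 2.5]{AN}).

Green \cite{G} proved $(N_p)$ for $\cO_{\mathbb P^n}(l)$ when $l\geq p$, and Fulton asked what happens on other homogeneous varieties \cite[Problem 4.5]{EL}. Manivel \cite{Man} obtained Green's bound on all flag varieties of type $A$. In type $C$, Jiang proved the following \cite[Theorem 1.2]{J}.

\begin{theo}[Jiang]\label{jiang}
On a rational homogeneous variety $X$ of type $C_n$, let $L=H^{\otimes l}\otimes M$ with $H$ ample and $M$ nef. Property $(N_p)$ holds for $L$ if $\operatorname{rank}\Pic(X)\leq 2$ and $l\geq p$, and also if $l\geq\max\{p,\frac{p+1}{n}+\frac{n-3}{2}\}$.
\end{theo}

His proof embeds $X$ in a flag variety of type $A$. It then combines Manivel's Schur complexes with plethysm formulas and an estimate for the number of inversions in Bott's algorithm. We prove the following statement directly on $X$.

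\begin{theo}\label{main}
Let $X$ be any rational homogeneous variety, and let $L=H^{\otimes l}\otimes M$ with $H$ ample and $M$ nef. If $l\geq p$, then $L$ satisfies Property $(N_p)$.
\end{theo}

Both alternatives in Theorem \ref{jiang} include the condition $l\geq p$, so it follows from Theorem \ref{main}. So do the results of \cite[Section 5]{J} in types $B$, $D$ and $G_2$.

Our contribution is the proof, since the statement can also be assembled from the literature on Koszul algebras, as follows. The multi-section ring of $X$ is Koszul, by Frobenius splitting (\cite{IM,Be}; see \cite[Chapter 3]{BK}). The $j$-th syzygies of a Koszul algebra over the polynomial ring have degree at most $2j$ (see \cite{ACI}). For $l\geq 2$, a comparison theorem of Bruns, Conca and R\"omer \cite[Proposition 6.2]{BCR1} therefore transfers to $X$ the bounds known for products of projective spaces (\cite{HSS}, \cite[Theorem 4.7]{BCR2}). For $l\geq 2$ that route even gives $(N_{l+1})$, which we do not recover.

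We use none of these results. Our argument splits $L$ into fundamental line bundles, represents a cohomology class by a harmonic cocycle $(x_s)$, and shows that the vectors $x_s$ are too close to being orthogonal to add up to zero. The last point is Proposition \ref{angle}, for which we know no earlier reference. Three ideas are borrowed. Recognizing Cartan components by the Casimir operator comes from Kostant's theorem on the quadrics defining $X$ (see \cite[Theorem 1.1]{LT}). Killing harmonic cocycles by estimates on pairs is Garland's method \cite{Ga}, which was expressed through angles between subspaces in \cite{DJ,K}. Treating the factors of a line bundle one at a time is a standard device (see for instance \cite{GP}), and it takes the place of Manivel's filtration.

\section{Rational homogeneous varieties}

Write $X=G/P$, with $G$ semisimple and simply connected and $P$ parabolic. The variety $X$ and its line bundles are defined over $\mathbb Q$, and kernel bundles and cohomology commute with field extensions. We may therefore work over $\mathbb C$.

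\subsection{The Borel--Weil--Bott theorem}

The group $\Pic(X)$ has a basis $L_1,\ldots,L_k$ formed by the \emph{fundamental} line bundles. The bundle $L_1^{\otimes a_1}\otimes\cdots\otimes L_k^{\otimes a_k}$ is nef, or equivalently globally generated, exactly when all $a_j\geq 0$. It is ample, or equivalently very ample, exactly when all $a_j\geq 1$. We need only the dominant case of Bott's theorem (see \cite[Chapters II.4 and II.5]{Jan} for all these facts).

\begin{theo}\label{BWB}
If $L$ is nef, then $H^q(X,L)=0$ for $q>0$, and $H^0(X,L)$ is an irreducible $G$-module. Its highest weight $\lambda(L)$ satisfies $\lambda(L\otimes L')=\lambda(L)+\lambda(L')$ for nef $L$ and $L'$.
\end{theo}

In particular, for nef $L$ and $L'$ the multiplication $H^0(L)\otimes H^0(L')\to H^0(L\otimes L')$ is surjective, because it is equivariant and nonzero.

\subsection{The Casimir operator}

Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$. We give it a Hermitian inner product invariant under a fixed maximal compact subgroup of $G$; this product is unique up to a scalar. Tensor products carry the induced inner products, for which distinct isotypic components are orthogonal.

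Fix dominant weights $\lambda_0,\ldots,\lambda_i$ and put
$$W=V_{\lambda_0}\otimes V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_i}.$$
For a nonempty subset $S\subset\{0,\ldots,i\}$, let $\lambda_S=\sum_{a\in S}\lambda_a$. The module $V_{\lambda_S}$ occurs exactly once in $\bigotimes_{a\in S}V_{\lambda_a}$. This copy, the \emph{Cartan component}, is generated by the product of the highest weight vectors. For every other constituent $V_\nu$, the difference $\lambda_S-\nu$ is a nonzero sum of positive roots. We denote by $W_S\subset W$ the tensor product of the Cartan component with the factors outside $S$, and by $\pi_S$ the orthogonal projection onto $W_S$. In subscripts we write $0st$ for $\{0,s,t\}$, and so on.

Let $(e_r)$ be an orthonormal basis of the Lie algebra of $G$ for the Killing form, and let $(\ ,\ )$ be the induced form on weights. The Casimir element $\sum_re_r^2$ is central in the enveloping algebra. It acts on $V_\lambda$ by $c(\lambda)=(\lambda,\lambda+2\rho)$, where $\rho$ is half the sum of the positive roots. Writing $e_r^{(a)}$ for $e_r$ acting on the factor $a$, define operators on $W$ by
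$$T_{ab}=(\lambda_a,\lambda_b)-\sum_r e_r^{(a)}e_r^{(b)}\quad(a\neq b),\qquad T_S=\sum_{a,b\in S,\ a<b}T_{ab}.$$

\begin{lem}\label{casimir}
The operator $T_S$ is self-adjoint and positive semidefinite, with kernel $W_S$. If $S\subset S'$, then $T_S$ commutes with $T_{S'}$, and $W_{S'}\subset W_S$.
\end{lem}

\begin{proof}
Let $C_S=\sum_r\big(\sum_{a\in S}e_r^{(a)}\big)^2$ be the Casimir element acting on the factors in $S$. Expanding the square gives $2T_S=c(\lambda_S)-C_S$. So $2T_S$ acts on the $V_\nu$-isotypic part of these factors by the real number
$$c(\lambda_S)-c(\nu)=(\lambda_S-\nu,\ \lambda_S+\nu+2\rho).$$
This number is zero for $\nu=\lambda_S$ and positive for the other constituents, which proves the first assertion.

The operator $C_S$ commutes with each $\sum_{a\in S}e_r^{(a)}$, and with each $e_r^{(b)}$ for $b\notin S$. Hence it commutes with $C_{S'}$. Finally, $T_{S'}-T_S$ is a sum of positive semidefinite operators $T_{ab}$, so $\ker T_{S'}\subset\ker T_S$.
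\end{proof}

\subsection{The angle between two Cartan components}

The next inequality is the only estimate in the paper.

\begin{prop}\label{angle}
Let $s\neq t$ be in $\{1,\ldots,i\}$, and let $m\geq 0$ be an integer such that $\lambda_0-m\lambda_s$ and $\lambda_0-m\lambda_t$ are dominant. If $x\in W_{0s}$ and $y\in W_{0t}$ satisfy $\pi_{0st}x=\pi_{0st}y$, then
$$2\re\langle x,y\rangle\geq-\frac{\|x\|^2+\|y\|^2}{m+1}.$$
\end{prop}

\begin{proof}
Put $T=T_{0st}=T_{0s}+T_{0t}+T_{st}$. We first claim that
\begin{equation}\label{share}
(m+1)\langle T_{st}z,z\rangle\leq\langle Tz,z\rangle\quad\text{for all }z\in W_{0s}.
\end{equation}

Let $\mu=\lambda_0-m\lambda_s$, and identify $V_{\lambda_0}$ isometrically with the Cartan component of $V_\mu\otimes V_{\lambda_s}^{\otimes m}$. This embeds $W$ in a larger tensor product, in which the factor $0$ is replaced by factors labelled $0',s_1,\ldots,s_m$. Since the identification is equivariant and $\lambda_0=\mu+m\lambda_s$, we have
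$$T_{0t}=T_{0't}+T_{s_1t}+\cdots+T_{s_mt}\quad\text{on }W.$$
The vector $z$ lies in the Cartan component of $V_\mu\otimes V_{\lambda_s}^{\otimes(m+1)}$, tensored with the remaining factors. The permutations of the factors $s,s_1,\ldots,s_m$ commute with $G$ and fix the highest weight vector of that component, so they fix $z$. The transposition of $s$ and $s_j$ is unitary and conjugates $T_{st}$ into $T_{s_jt}$. Therefore
$$\langle T_{0t}z,z\rangle=\langle T_{0't}z,z\rangle+m\langle T_{st}z,z\rangle\geq m\langle T_{st}z,z\rangle.$$
As $T_{0s}z=0$, this gives (\ref{share}). By symmetry, (\ref{share}) also holds for $z\in W_{0t}$.

By Lemma \ref{casimir}, $T$ is self-adjoint and preserves $W_{0s}$ and $W_{0t}$. Decomposing $x$ and $y$ along its mutually orthogonal eigenspaces, we may assume that $Tx=\tau x$ and $Ty=\tau y$ for some $\tau\geq 0$.

If $\tau=0$, then $x,y\in W_{0st}$. Hence $x=y$ by hypothesis, and the inequality is clear. Suppose that $\tau>0$. From $T_{0s}x=0$ and $T_{0t}y=0$ we get $\langle T_{st}x,y\rangle=\langle Tx,y\rangle=\tau\langle x,y\rangle$. Together with (\ref{share}), this yields
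$$0\leq\langle T_{st}(x+y),x+y\rangle\leq\frac{\tau}{m+1}\big(\|x\|^2+\|y\|^2\big)+2\tau\re\langle x,y\rangle,$$
and we divide by $\tau$.
\end{proof}

\section{Kernel bundles}

\subsection{A vanishing theorem}

We first treat kernel bundles of line bundles that are small compared with the twist.

\begin{prop}\label{vanishing}
Let $i\geq 1$, and let $A_1,\ldots,A_i$ and $N$ be nef line bundles on $X$ such that $N\otimes A_s^{\otimes(1-i)}$ is nef for every $s$. Then
$$H^1(X,M_{A_1}\otimes\cdots\otimes M_{A_i}\otimes N)=0.$$
\end{prop}

\begin{proof}
The sequences (\ref{kernel}) are locally split. So the tensor product of $N$ with the $i$ two-term complexes $H^0(A_s)\otimes\cO_X\to A_s$ is a right resolution of $M_{A_1}\otimes\cdots\otimes M_{A_i}\otimes N$. Its terms are direct sums of nef line bundles. By Theorem \ref{BWB}, the required cohomology is therefore computed by its complex of global sections. In degree $q$ this complex is the direct sum, over the subsets $S\subset\{1,\ldots,i\}$ with $q$ elements, of
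$$U_S=H^0\Big(N\otimes\bigotimes_{s\in S}A_s\Big)\otimes\bigotimes_{s\notin S}H^0(A_s).$$
The differentials are signed sums of multiplication maps.

Take $\lambda_0=\lambda(N)$ and $\lambda_s=\lambda(A_s)$, so that $U_\emptyset=W$. By Theorem \ref{BWB} and Schur's lemma, the multiplication $W\to U_S$ vanishes on the orthogonal complement of $W_{\{0\}\cup S}$ and maps $W_{\{0\}\cup S}$ isomorphically onto $U_S$. Under these isomorphisms, the multiplication maps between the $U_S$ become orthogonal projections. The complex thus begins with
$$W\xrightarrow{\ d^0\ }\bigoplus_{s}W_{0s}\xrightarrow{\ d^1\ }\bigoplus_{s<t}W_{0st},$$
where $d^0w=(\pi_{0s}w)_s$ and $d^1(x_s)_s=\big(\pi_{0st}(x_t-x_s)\big)_{s<t}$.

Represent a class in $H^1$ by a cocycle $(x_s)$ orthogonal to the image of $d^0$. For every $w\in W$ we then have $0=\sum_s\langle x_s,\pi_{0s}w\rangle=\langle\sum_sx_s,w\rangle$, so $\sum_sx_s=0$. The cocycle condition says that $\pi_{0st}x_s=\pi_{0st}x_t$. Moreover, each $\lambda_0-(i-1)\lambda_s$ is dominant, being the highest weight of $H^0(N\otimes A_s^{\otimes(1-i)})$. Proposition \ref{angle} with $m=i-1$ now gives
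$$0=\Big\|\sum_sx_s\Big\|^2\geq\sum_s\|x_s\|^2-\frac1i\sum_{s<t}\big(\|x_s\|^2+\|x_t\|^2\big)=\frac1i\sum_s\|x_s\|^2.$$
Hence all the $x_s$ are zero.
\end{proof}

\subsection{The kernel bundle of a product}

The following lemma reduces the general case to that of fundamental line bundles.

\begin{lem}\label{product}
Let $A$ and $B$ be nef line bundles and $E$ a vector bundle on $X$. If $H^1(X,M_B\otimes E)=0$ and $H^1(X,M_A\otimes B\otimes E)=0$, then $H^1(X,M_{A\otimes B}\otimes E)=0$.
\end{lem}

\begin{proof}
Let $F$ be the kernel of the composite of the two surjections
$$H^0(A)\otimes H^0(B)\otimes\cO_X\to H^0(A)\otimes B\to A\otimes B.$$
It fits into an exact sequence $0\to H^0(A)\otimes M_B\to F\to M_A\otimes B\to 0$, so $H^1(X,F\otimes E)=0$. The same composite also factors through the surjection of vector spaces $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$. Splitting this surjection shows that $F$ is the direct sum of $M_{A\otimes B}$ and a trivial bundle, and the lemma follows.
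\end{proof}

\section{Syzygies of rational homogeneous varieties}

\begin{theo}\label{general}
Let $i\geq 1$, let $B_1,\ldots,B_i$ be nef line bundles on $X$, and let $N=L_1^{\otimes a_1}\otimes\cdots\otimes L_k^{\otimes a_k}$ with $a_j\geq i-1$ for all $j$. Then
$$H^1(X,M_{B_1}\otimes\cdots\otimes M_{B_i}\otimes N)=0.$$
\end{theo}

\begin{proof}
Each $B_s$ is a product of fundamental line bundles. We argue by induction on the total number of these factors, for all $N$ at once. If some $B_s$ is trivial, then $M_{B_s}=0$. If every $B_s$ is fundamental, then each $N\otimes B_s^{\otimes(1-i)}$ is nef, and Proposition \ref{vanishing} applies.

In the remaining case we may assume that $B_1=A\otimes B$, with $A$ and $B$ nef and nontrivial. Put $E=M_{B_2}\otimes\cdots\otimes M_{B_i}\otimes N$. The exponents of $N\otimes B$ are again at least $i-1$. The induction hypothesis therefore gives both $H^1(X,M_B\otimes E)=0$ and $H^1(X,M_A\otimes B\otimes E)=0$. Lemma \ref{product} completes the induction.
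\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=0$, the assertion is the surjectivity of the multiplication maps, noted after Theorem \ref{BWB}. Let $p\geq 1$, so that $L$ is very ample. For $h\geq 1$, all exponents of $L^{\otimes h}$ in the basis $L_1,\ldots,L_k$ are at least $l\geq p$. Theorem \ref{general} thus gives
$$H^1(X,M_L^{\otimes i}\otimes L^{\otimes h})=0\quad\text{for }1\leq i\leq p+1,$$
and the case $i=0$ is part of Theorem \ref{BWB}. In characteristic $0$, the bundle $\wedge^iM_L$ is a direct summand of $M_L^{\otimes i}$. Hence (\ref{criterion}) holds, and $L$ satisfies Property $(N_p)$.
\end{proof}

\begin{rema}
The bound $i-1$ in Theorem \ref{general} cannot be lowered. On $\mathbb P^1$ we have $M_{\cO(1)}=\cO(-1)$, so $M_{\cO(1)}^{\otimes i}\otimes\cO(i-2)=\cO(-2)$ has nonzero $H^1$.
\end{rema}

\end{document}
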